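\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\Aff}{{\mathbb{A}}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\rank}{\operatorname{rank}}
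\newcommand{\spc}[1]{\langle #1 \rangle}

\begin{document}

\title[A specialization theorem for Mordell--Lang]
{A specialization theorem \\ for the conjecture of Mordell and Lang}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $B$ be an irreducible complex variety of dimension $d \geq 1$ with
function field $K$. Let $\cA \to B$ be an abelian scheme and $\cX$ a closed
subvariety of $\cA$, with generic fibers $A$ and $X$. Fix a finitely generated
group $\Gamma_0$ of sections of $\cA$. We write $\Gamma \subseteq A(\Kbar)$
for its division group and, for $b \in B(\CC)$, we write
$\Gamma_b \subseteq \cA_b(\CC)$ for the division group of
$\{\gamma(b) \mid \gamma \in \Gamma_0\}$.

The Mordell--Lang conjecture, proved by Faltings \cite{Fa} and Hindry
\cite{Hi}, describes $X(\Kbar) \cap \Gamma$ by finitely many cosets.
Poonen \cite{Po} over number fields, and Moriwaki \cite{Mo} over finitely
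generated fields, showed that this description survives perturbations of
$\Gamma$ by points of small height. Here we ask whether it survives
specialization. For $x \in X(\Kbar)$, let $\Delta_x$ be the closure in $\cX$
of the image of $x$. If $x \in \Gamma$, then the points of $\Delta_x$ over $b$
belong to $\cX_b(\CC) \cap \Gamma_b$. We call $b$ {\em exceptional} if
$\cX_b(\CC) \cap \Gamma_b$ has a point which does not arise in this way.

For a non-empty finite set $\Lambda \subseteq \CC$, put
$\sigma(\Lambda) = |\Lambda + \Lambda|/|\Lambda|$. An arithmetic progression
has $\sigma \leq 2$, and a box in a subgroup of $\CC$ isomorphic to $\ZZ^s$
has $\sigma \leq 2^s$. Our main result is the following.

\begin{MainTheorem}
\label{thm:A}
Let $f : B \to \Aff^n$ be a morphism with finite fibers. For every
$\epsilon > 0$, there is a constant $C$ such that
\[
|\{ b \in B(\CC) \mid \text{$b$ is exceptional and $f(b) \in \Lambda^n$} \}|
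\leq C \sigma(\Lambda)^C |\Lambda|^{d-1+\epsilon}
\]
for all non-empty finite sets $\Lambda \subseteq \CC$. In particular, if $B$
is open in $\Aff^d$, then only $O(H^{d-1+\epsilon})$ points of
$\ZZ^d \cap [-H,H]^d$ are exceptional.
\end{MainTheorem}

There is no hypothesis on the codimension of $X$, the rank of $\Gamma$, or the
monodromy and constant part of $\cA$. The exponent $d-1$ cannot be lowered:
take $\Gamma_0 = 0$, and let $\cX$ be a non-torsion section vanishing along a
hyperplane.

The proof relies on the Zilber--Pink conjecture for mixed Shimura varieties,
of which a proof appeared this month in the preprint \cite{OA} (see
\cite[\S1]{DO}). We use only its qualitative form over $\Qbar$, stated as
Theorem~\ref{thm:ZP} below. We have not checked its proof, and all our main
results depend on it.

Let us compare Theorem~\ref{thm:A} with earlier work. When $\cX$ is a section,
the question concerns linear relations between specialized sections, and was
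treated by N\'eron (see \cite[\S11.1]{Se}), Silverman \cite{Si} and Masser
\cite{Ma}. For tori over a curve, Amoroso, Masser and Zannier \cite{AMZ}
proved that the exceptional parameters have bounded height, under a
non-constancy hypothesis on $\Gamma$. Barroero, Capuano, Ge and Tropeano
\cite{BCGT} formulated a relative Mordell--Lang conjecture for abelian schemes,
proved some cases, and derived it in general from Zilber--Pink. Their
conjecture, like Zilber--Pink itself, concerns unlikely intersections: it
assumes $\dim A - \dim X > d$. Outside this range the exceptional set can be a
Zariski dense union of infinitely many hypersurfaces. Theorem~\ref{thm:A} says
that the whole union satisfies nearly the same bound as one hypersurface.

Here are two consequences for curves. The first says that, on almost all
fibers, a new rational point forces the Mordell--Weil rank to jump.

\begin{MainCorollary}
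\label{cor:B}
Let $\cC \to B$ be a smooth projective family of geometrically connected
curves of genus $g \geq 2$ over a dense open subset $B$ of $\Aff^d_{\QQ}$. Let
$\cJ$ be its Jacobian, and put $k = \QQ(B)$. For all but
$O(H^{d-1/2}\log H)$ integer points $b \in [-H,H]^d$ of $B$, the following
holds: if $\rank \cJ_b(\QQ) = \rank \cJ(k)$, then every point of $\cC_b(\QQ)$
is the specialization of a point of $\cC(k)$.
\end{MainCorollary}

\begin{MainCorollary}
\label{cor:C}
Let $1 \leq n < g$. Consider the curves $y^2 = F(x)$, where $F \in \ZZ[x]$ is
monic and separable of degree $2g+1$, with coefficients in $[-H,H]$. All but
$O_{g,\epsilon}(H^{g+n+1+\epsilon})$ of them have the following property: for
any complex points $P_1, \ldots, P_n$ with $y(P_i) \not= 0$ and distinct
$x(P_i)$, the classes of $P_1 - \infty, \ldots, P_n - \infty$ are linearly
independent over $\ZZ$.
\end{MainCorollary}

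There are about $(2H)^{2g+1}$ such curves. So almost all of them have the
property for $n = g-1$. None has it for $n = g$, since torsion points are dense
in the Jacobian.

These results come from a general bound for likely intersections.

\begin{MainTheorem}
\label{thm:D}
Let $S$ be a connected mixed Shimura variety of neat level, $V$ a complex
variety, and $\varphi : V \to S$, $f : V \to \Aff^n$ morphisms. For an integer
$\kappa \geq 0$, let $\Sigma_{\kappa}$ be the set of $x \in V(\CC)$ with the
following property: there is a special subvariety $T \ni \varphi(x)$ such that
$\dim f(Z) \leq \kappa$ for every irreducible component $Z$ of
$\varphi^{-1}(T)$ through $x$. Then, for every $\epsilon > 0$, there is a
constant $C$ with
\[
|f(\Sigma_{\kappa}) \cap \Lambda^n| \leq
C \sigma(\Lambda)^C |\Lambda|^{\kappa+\epsilon}
\]
for all non-empty finite sets $\Lambda \subseteq \CC$.
\end{MainTheorem}

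The idea is the following. If $\Lambda$ contains many special values, then
many $M$-tuples of them satisfy one linear equation
$\ell_1 t_1 + \cdots + \ell_M t_M = s$. This extra equation makes a likely
intersection unlikely. The difficulties are that $s$ is not under control, and
that the equation might follow from special relations. For the first we use
many independent points over one parameter, an idea which goes back to Zilber
\cite{Zi}; see also \cite{St} and \cite{BD}. For the second we choose the
$\ell_i$ generic with respect to the points being counted. The use of uniform
Diophantine finiteness theorems to prove expansion of sumsets is known from
Chang \cite{Ch}, and from Harrison, Mudgal and Schmidt \cite{HMS}, who work in
algebraic groups.

\section{Review of special subvarieties}
\label{sec:review}

In this note, a variety may be reducible. By a {\em Shimura variety} we mean a
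connected mixed Shimura variety of neat level; it is smooth and irreducible. A
{\em special subvariety} is the image of a Shimura morphism. We need the
following standard facts, for which we refer to \cite[\S\S2 and 4]{P1} and
\cite{BD}.

\begin{enumerate}
\renewcommand{\labelenumi}{(S\arabic{enumi})}
\item
Shimura varieties, Shimura morphisms and special subvarieties are defined over
$\Qbar$.

\item
Products of special subvarieties, and their images under Shimura morphisms,
are special. Their intersections, and their inverse images under Shimura
morphisms, are finite unions of special subvarieties. Hence an irreducible
subvariety $Z$ lies in a smallest special subvariety $\spc{Z}$.

\item
Let $\psi : S_1 \to S_0$ be a Shimura morphism. The fibers of $\psi$ are
smooth. For a special subvariety $T \subseteq S_1$, the non-empty fibers of
$\psi|_T$ have pure dimension $\dim T - \dim \psi(T)$.

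\item
A subvariety of $S$ is {\em weakly special} if it has the form $i(W)$, where
$i : S_1 \to S$ is a finite Shimura morphism and $W$ is an irreducible
component of a fiber of a Shimura morphism $\psi : S_1 \to S_0$. If
$T \subseteq S' \times S$ is special and $s' \in S'(\CC)$, then
$\{ s \mid (s',s) \in T \}$ is a finite union of weakly special subvarieties.
\end{enumerate}

The Zilber--Pink conjecture, in the form of \cite[Conjecture~1.3]{P2}, reads
as follows.

\begin{Theorem}[\cite{OA}]
\label{thm:ZP}
Let $Z$ be an irreducible closed subvariety of a Shimura variety, defined over
$\Qbar$. Then the set
\[
\{ z \in Z(\CC) \mid \dim \spc{z} < \dim \spc{Z} - \dim Z \}
\]
is not Zariski dense in $Z$.
\end{Theorem}

Fix a non-principal ultrafilter on the positive integers. ``For almost all
$\nu$'' means for all $\nu$ in a member of it. Let $\Omega$ be the
corresponding ultrapower of $\CC$. It is an algebraically closed field of the
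same cardinality as $\CC$, so it is isomorphic to $\CC$ over $\Qbar$. Hence
(S1)--(S4) also hold over $\Omega$. An $\Omega$-point $z$ of a variety over
$\Qbar$ is represented by a sequence $(z_{\nu})$ of complex points. It lies in
a closed subvariety defined over $\Qbar$ if and only if almost all $z_{\nu}$
do. For an algebraically closed subfield $k$ of $\Omega$, the {\em locus} of
$z$ over $k$ is the smallest closed subvariety defined over $k$ which contains
$z$. It is irreducible of dimension $\trdeg_k k(z)$.

\begin{Lemma}
\label{lem:ZP}
Let $S$ be a Shimura variety, $z \in S(\Omega)$, and $Z$ the locus of $z$ over
$\Qbar$. Then $\dim \spc{z_{\nu}} \geq \dim \spc{Z} - \dim Z$ for almost all
$\nu$.
\end{Lemma}

\begin{proof}
The set in Theorem~\ref{thm:ZP} is a union of sets $(Z \cap T)(\CC)$ with $T$
special. By (S1), its closure is defined over $\Qbar$. This closure is not
$Z$, so it does not contain $z$.
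\end{proof}

Finally, we recall Pl\"unnecke's inequality \cite[\S6.5]{TV}: the $m$-fold
sumset $\Lambda + \cdots + \Lambda$ has at most
$\sigma(\Lambda)^m |\Lambda|$ elements.

\section{Rigid points with respect to a morphism}
\label{sec:rigid}

Let $\cV \subseteq \Aff^a$ be a closed subvariety, $S$ a Shimura variety, and
\[
\varphi : \cV \to S, \qquad p : \cV \to \Aff^m
\]
morphisms, all defined over $\Qbar$. We regard $p$ as a family, and write
$\cV_u = p^{-1}(u)$ for $u \in \CC^m$. We call $x \in \cV(\CC)$ {\em rigid} if
it is an isolated point of
$\cV_{p(x)} \cap \varphi^{-1}(\spc{\varphi(x)})$. The heart of this note is
the following theorem.

\begin{Theorem}
\label{thm:projection}
Let $F : \cV \to \Aff^M$ be a morphism over $\Qbar$. There is a positive
integer $D$ with the following property. For every $u \in \CC^m$ and every
finite set $R$ of rigid points of $\cV_u$, there is
$\ell \in \{1, \ldots, D\}^M$ with
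\[
|F(R)| \leq D \, |\{ \ell \cdot F(x) \mid x \in R \}|,
\]
where $\ell \cdot F = \ell_1 F_1 + \cdots + \ell_M F_M$.
\end{Theorem}

\begin{proof}
Enumerate the polynomial ring
$\Qbar[\xi_1, \ldots, \xi_a, \lambda_1, \ldots, \lambda_M]$ as
$\Phi_1, \Phi_2, \ldots$, omitting $0$. We say that $\ell \in \ZZ^M$ is
{\em $\nu$-good} for $x \in \CC^a$ if, for each $j \leq \nu$, either
$\Phi_j(x,\ell) \not= 0$ or $\Phi_j(x,\lambda)$ is the zero polynomial in
$\lambda$. Put
\[
D_{\nu} = 2\nu + 2\sum_{j \leq \nu} \deg \Phi_j .
\]
A non-zero polynomial of degree $\delta$ has at most $\delta D^{M-1}$ zeros in
$\{1, \ldots, D\}^M$. So, for each $x$, at least half of the points of
$\{1, \ldots, D_{\nu}\}^M$ are $\nu$-good for $x$.

Suppose that the theorem is false, and let $(u_{\nu}, R_{\nu})$ be a
counterexample for $D = D_{\nu}$. Shrinking $R_{\nu}$ without changing
$F(R_{\nu})$, we may assume that $F$ is injective on $R_{\nu}$. By averaging,
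some $\ell_{\nu} \in \{1, \ldots, D_{\nu}\}^M$ is $\nu$-good for at least half
of the points of $R_{\nu}$. The function $\ell_{\nu} \cdot F$ takes fewer than
$|R_{\nu}|/D_{\nu}$ values on $R_{\nu}$. Hence there is a subset
$E_{\nu} \subseteq R_{\nu}$ with $|E_{\nu}| \geq \nu$ such that
$\ell_{\nu} \cdot F$ is constant on $E_{\nu}$ and $\ell_{\nu}$ is $\nu$-good
for all its points.

Let $E \subseteq \cV(\Omega)$ be the ultraproduct of the sets $E_{\nu}$, and
let $u \in \Omega^m$ and $\ell \in \Omega^M$ be the classes of $(u_{\nu})$ and
$(\ell_{\nu})$. Then:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
$E$ is infinite, and $F$ is injective on $E$.

\item
On $E$, we have $p = u$, and $\ell \cdot F$ is constant.

\item
For every $x \in E$, the coordinates of $\ell$ are algebraically independent
over $\Qbar(x)$.
\end{enumerate}
Indeed, if (c) failed, there would be $j$ with $\Phi_j(x,\ell) = 0$ and
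$\Phi_j(x,\lambda) \not= 0$. The same would hold for $(x_{\nu}, \ell_{\nu})$
for almost all $\nu$, which contradicts goodness when $\nu \geq j$.

Let $Y$ be minimal among the closed subvarieties of $\cV_{\Omega}$ containing
infinitely many points of $E$. Then $Y$ is irreducible, and each proper closed
subvariety of $Y$ meets $E$ in a finite set. In particular, $E \cap Y$ is dense
in $Y$. Thus $\ell \cdot F$ is constant on $Y$, and $F$ is not.

Take a weakly special subvariety of $S_{\Omega}$ containing $\varphi(Y)$, of
the least possible dimension $w$. By (S4), it is $i(W)$ for a finite Shimura
morphism $i : S_1 \to S$ and a component $W$ of a fiber $\psi^{-1}(c)$, where
$\psi : S_1 \to S_0$ is a Shimura morphism and $c \in S_0(\Omega)$. By (S3),
all non-empty fibers of $\psi$ are smooth of pure dimension $w$. Let $k_0$ be
the algebraic closure of $\Qbar(u,c)$ in $\Omega$. We will show that $Y$ is
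defined over $k_0$, and that this contradicts (c).

Let $k \supseteq k_0$ be an algebraically closed subfield of $\Omega$, of
finite transcendence degree $\tau$ over $\Qbar$, over which $Y$ is defined.
The set $E \cap Y$ is an infinite ultraproduct of finite sets, so it is
uncountable. Over a countable field, $Y$ has only countably many closed
subvarieties. Therefore we can choose $x_1, x_2, \ldots \in E \cap Y$ such that
$x_j$ is a generic point of $Y$ over $k(x_1, \ldots, x_{j-1})$. Choose
$y_j \in W(\Omega)$ with $i(y_j) = \varphi(x_j)$. As $i$ is finite, $y_j$ is
algebraic over $\Qbar(x_j)$. Since $u = p(x_j)$ and $c = \psi(y_j)$,
\begin{equation}
\label{eqn:k0}
\text{$k_0$ is contained in the algebraic closure of $\Qbar(x_j)$.}
\end{equation}
All the $x_j$ have the same locus $Y_0$ over $k_0$, namely the smallest closed
subvariety defined over $k_0$ which contains $Y$. Put $e = \dim Y_0$.

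\begin{Claim}
\label{claim:fiber}
Fix $j$, and let $T_{j,\nu} = \spc{y_{j,\nu}} \subseteq S_1$. For almost all
$\nu$, the fibers of $\psi|_{T_{j,\nu}}$ have dimension at most $w - e$.
\end{Claim}

We drop the index $j$. Let $U \subseteq \cV \times_S S_1$ be the locus of
$(x,y)$ over $\Qbar$, and consider $(p,\psi) : U \to \Aff^m \times S_0$. Its
generic fiber has dimension $\trdeg_{k_0} k_0(x,y) = e$. So all components of
all its fibers have dimension at least $e$. For almost all $\nu$, we have
$(x_{\nu}, y_{\nu}) \in U(\CC)$ and $x_{\nu} \in E_{\nu}$. For such $\nu$, let
$U_{\nu}$ be a component through $(x_{\nu}, y_{\nu})$ of the fiber containing
this point, and put $G = \psi^{-1}(\psi(y_{\nu}))$.

The variety $G$ is smooth of pure dimension $w$. By (S3), $T_{\nu} \cap G$ has
pure dimension $w_{\nu} = \dim T_{\nu} - \dim \psi(T_{\nu})$. Hence the
inverse image of $T_{\nu} \cap G$ under $U_{\nu} \to G$ has dimension at least
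$e - (w - w_{\nu})$ at $(x_{\nu}, y_{\nu})$. On the other hand,
$i(T_{\nu}) \subseteq \spc{\varphi(x_{\nu})}$ by (S2). Thus the finite morphism
$\cV \times_S S_1 \to \cV$ sends this inverse image into
$\cV_{p(x_{\nu})} \cap \varphi^{-1}(\spc{\varphi(x_{\nu})})$. Since $x_{\nu}$
is rigid, we get $e - (w - w_{\nu}) \leq 0$, which is the claim.

\begin{Claim}
\label{claim:closure}
For $N \geq 1$, let $Z$ be the locus over $\Qbar$ of
$z = (\varphi(x_1), \ldots, \varphi(x_N)) \in S^N(\Omega)$. Then
$\dim Z \leq \tau + N \dim Y$ and $\dim \spc{Z} \geq Nw$.
\end{Claim}

The first inequality holds because $z$ is defined over
$k(x_1, \ldots, x_N)$. For the second, let $Q_j \subseteq S^j$ be the
projection of $\spc{Z}$ to the first $j$ factors, with $Q_0$ a point. It is
special. The fiber of $Q_j \to Q_{j-1}$ over
$(\varphi(x_1), \ldots, \varphi(x_{j-1}))$ is a closed subvariety of
$S_{\Omega}$, defined over $k(x_1, \ldots, x_{j-1})$, which contains
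$\varphi(x_j)$. By the choice of $x_j$, it contains $\varphi(Y)$. By (S4) and
the minimality of $w$, it has dimension at least $w$. Thus
$\dim Q_j \geq \dim Q_{j-1} + w$ by (S3), and the claim follows.

\medskip
We now combine the two claims. For almost all $\nu$, the point
$(y_{1,\nu}, \ldots, y_{N,\nu})$ belongs to
\[
\{ (s_1, \ldots, s_N) \in T_{1,\nu} \times \cdots \times T_{N,\nu} \mid
\psi(s_1) = \cdots = \psi(s_N) \}.
\]
The diagonal of $S_0^N$ is special, so this set is a finite union of special
subvarieties of $S_1^N$ by (S2). By Claim~\ref{claim:fiber}, its dimension is
at most $\dim S_0 + N(w-e)$. Taking its image in $S^N$, we obtain
\[
\dim \spc{z_{\nu}} \leq \dim S_0 + N(w-e)
\]
for almost all $\nu$. By Lemma~\ref{lem:ZP} and Claim~\ref{claim:closure},
\[
Nw - \tau - N \dim Y \leq \dim S_0 + N(w-e).
\]
Neither $\tau$ nor $S_0$ depends on $N$. Letting $N \to \infty$, we get
$e \leq \dim Y$. Therefore $Y = Y_0$, and $Y$ is defined over $k_0$.

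It follows that the linear subspace
\[
\{ \lambda \in \Omega^M \mid \text{$\lambda \cdot F$ is constant on $Y$} \}
\]
is defined over $k_0$. It is a proper subspace, and it contains $\ell$. So the
coordinates of $\ell$ are linearly dependent over $k_0$. By \eqref{eqn:k0},
this contradicts (c).
\end{proof}

Let $f$ be a regular function on $\cV$ defined over $\Qbar$. For
$u \in \CC^m$, let $\Theta(u)$ be the set of $t \in \CC$ such that $f$ is
identically equal to $t$ on some irreducible component of
$\cV_u \cap \varphi^{-1}(T)$, for some special subvariety $T$ of $S$.

\begin{Proposition}
\label{prop:values}
For every $\epsilon > 0$, there is a constant $C$ with
\[
|\Theta(u) \cap \Lambda| \leq C \sigma(\Lambda)^C |\Lambda|^{\epsilon}
\]
for all $u \in \CC^m$ and all non-empty finite sets $\Lambda \subseteq \CC$.
\end{Proposition}

\begin{proof}
Fix an integer $M \geq 1/\epsilon$. For each $t \in \Theta(u) \cap \Lambda$,
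choose a special subvariety $T_t$ and a component $Z_t$ of
$\cV_u \cap \varphi^{-1}(T_t)$ on which $f = t$. Let $Z_t^{\circ}$ be the set
of points of $Z_t$ lying on no other component. It is enough to bound, for
each $0 \leq j \leq a$, the set $\Theta_j$ of those $t$ with $\dim Z_t = j$.

Let $\mathcal{H}_j$ be the affine space of affine-linear maps
$h : \Aff^a \to \Aff^j$, and put
\[
\cV' = \{ (x_1, \ldots, x_M, h) \in \cV^M \times \mathcal{H}_j \mid
\text{$p(x_r) = p(x_1)$ and $h(x_r) = 0$ for all $r$} \}.
\]
We equip $\cV'$ with the morphisms
\[
\varphi' = (\varphi(x_1), \ldots, \varphi(x_M)), \quad
p' = (p(x_1), h), \quad
F = (f(x_1), \ldots, f(x_M)).
\]
Let $D$ be given by Theorem~\ref{thm:projection} for these data. It depends on
neither $u$ nor $\Lambda$.

Since $\Theta_j$ is finite, for a general $h \in \mathcal{H}_j(\CC)$ all the
sets $Z_t^{\circ} \cap h^{-1}(0)$ with $t \in \Theta_j$ are finite and
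non-empty. Choose a point $x_t$ in each of them. Then $x_t$ is isolated in
$\cV_u \cap h^{-1}(0) \cap \varphi^{-1}(T_t)$. Products of the $T_t$ are
special, so the points $(x_{t_1}, \ldots, x_{t_M}, h)$ with
$t_1, \ldots, t_M \in \Theta_j$ are rigid points of $\cV'_{(u,h)}$. Their image
under $F$ is $\Theta_j^M$. Hence there is $\ell \in \{1, \ldots, D\}^M$ with
\[
|\Theta_j|^M \leq
D \, |\{ \ell_1 t_1 + \cdots + \ell_M t_M \mid t_1, \ldots, t_M \in \Lambda \}|
\leq D \sigma(\Lambda)^{DM} |\Lambda|,
\]
by Pl\"unnecke's inequality. Taking $M$-th roots, we get the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The condition defining $\Sigma_{\kappa}$ is local on $V$, so we may assume that
$V$ is affine. The data $V, \varphi, f$ are defined over a finitely generated
$\Qbar$-algebra. So we may also assume that $V = \cV_u$ for a family as above,
and that $\varphi$ and $f = (f_1, \ldots, f_n)$ are restrictions of morphisms
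on $\cV$ defined over $\Qbar$. For $1 \leq r \leq n$, let $\Theta^{(r)}$ denote
the sets $\Theta$ attached to the function $f_r$ and the family
$(p, f_1, \ldots, f_{r-1})$. For $t \in \CC^n$, put
\[
I(t) = \{ r \mid t_r \not\in \Theta^{(r)}(u, t_1, \ldots, t_{r-1}) \}.
\]

We claim that $|I(t)| \leq \kappa$ if $t = f(x)$ with $x \in \Sigma_{\kappa}$.
Take $T$ as in the definition of $\Sigma_{\kappa}$. For $0 \leq r \leq n$, put
\[
V_r = V \cap \varphi^{-1}(T) \cap \{ f_1 = t_1, \ldots, f_r = t_r \},
\]
and let $\mu_r$ be the maximum of $\dim f(Z)$ over the components $Z$ of $V_r$
through $x$. Then $\kappa \geq \mu_0 \geq \cdots \geq \mu_n = 0$. If
$r \in I(t)$, then $f_r$ is non-constant on each component $Z$ of $V_{r-1}$
through $x$. Each component of $V_r$ through $x$ lies in some
$Z \cap \{ f_r = t_r \}$, so its image lies in a proper closed subset of the
irreducible variety $\overline{f(Z)}$. Thus $\mu_r < \mu_{r-1}$, which proves
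the claim.

Now fix $I \subseteq \{1, \ldots, n\}$ with $|I| \leq \kappa$. We count the
points $t \in \Lambda^n$ with $I(t) = I$ by choosing $t_1, \ldots, t_n$ in
turn. For $r \in I$, there are at most $|\Lambda|$ choices. For
$r \not\in I$, Proposition~\ref{prop:values} leaves at most
$C_1 \sigma(\Lambda)^{C_1} |\Lambda|^{\epsilon/n}$ choices, where $C_1$ does
not depend on the earlier ones. Summing over $I$ gives the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

\subsection{Preliminaries on universal families}
\label{subsec:universal}
Let $\fA \to \mathcal{M}$ be the universal abelian scheme over a connected
moduli space of polarized abelian varieties with neat level structure. Its
fiber powers $\fA^{[s]}$ over $\mathcal{M}$ are Shimura varieties. An integer
matrix defines a Shimura morphism $\fA^{[s]} \to \fA^{[s']}$, and the zero
section is special. By (S2), the kernel of such a morphism is a finite union of
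special subvarieties.

A subvariety of $\Aff^n$ of dimension less than $d$ has $O(|\Lambda|^{d-1})$
points in $\Lambda^n$. So, in Theorem~\ref{thm:A}, we may replace $B$ by a
smooth dense open subset over which $\cA$ is polarized. We may also replace $B$
by a connected finite \'etale cover, because points over exceptional points are
exceptional. Thus we may assume that $\cA$ is a pull-back of
$\fA \to \mathcal{M}$.

\subsection{Proof}
\label{subsec:proof}
For use in Corollary~\ref{cor:B}, we allow any finite morphism
$\iota : \cX \to \cA$ in place of a closed immersion. Intersections with
$\Gamma$ and $\Gamma_b$ are then understood as inverse images under $\iota$.

Let $\pi : \cX \to B$ be the projection, and let
$\gamma_1, \ldots, \gamma_r$ generate $\Gamma_0$. Define
\[
\varphi : \cX \to \fA^{[r+1]}, \qquad
\varphi(y) = \bigl(\iota(y), \gamma_1(\pi(y)), \ldots, \gamma_r(\pi(y))\bigr).
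\]
Let $b$ be exceptional. Take $y \in \cX_b(\CC) \cap \Gamma_b$ lying on no
$\Delta_x$ with $x \in X(\Kbar) \cap \Gamma$. There are integers $m \geq 1$ and
$a_1, \ldots, a_r$ such that $\varphi(y)$ belongs to
\begin{equation}
\label{eqn:kernel}
N_{m,a} = \{ (y_0, \ldots, y_r) \in \fA^{[r+1]} \mid
m y_0 = a_1 y_1 + \cdots + a_r y_r \}.
\end{equation}
The variety $\varphi^{-1}(N_{m,a})$ is finite over $B$. Hence each of its
components which dominates $B$ is $\Delta_x$ for a point $x \in X(\Kbar)$. Such
a point satisfies $m \iota(x) = \sum a_i \gamma_i$, so it lies in
$X(\Kbar) \cap \Gamma$. By the choice of $y$, no component through $y$
dominates $B$.

Let $T$ be a component of $N_{m,a}$ through $\varphi(y)$. It is special, and
every component $Z$ of $\varphi^{-1}(T)$ through $y$ satisfies
$\dim f(\pi(Z)) \leq d-1$. Therefore $y \in \Sigma_{d-1}$ for the data
$(\cX, \varphi, f \circ \pi)$. Theorem~\ref{thm:D} now bounds the number of
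values $f(b) \in \Lambda^n$. The fibers of $f$ have bounded cardinality, so
Theorem~\ref{thm:A} follows. \qed

\subsection{Proof of Corollary~\ref{cor:B}}
Let $\iota : \cC \to \cJ$ send $x$ to the class of $(2g-2)x$ minus the
canonical class. It is a finite morphism. The group $\Gamma_0 = \cJ(k)$ is
finitely generated, by N\'eron's theorem. Shrinking $B$, we may assume that its
elements are sections over $B$.

The set $\iota^{-1}(\Gamma)$ in the geometric generic fiber is finite, by the
Mordell--Lang conjecture. Its points are algebraic over $k$, and it is stable
under the Galois group of $k$. Let $\Delta$ be its closure in $\cC$. Shrinking
$B$ again, we may assume that $\Delta$ is finite and \'etale over $B$.

We discard three sets of integer points $b \in [-H,H]^d$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item
the exceptional points;

\item
the points where $\Gamma_0 \to \cJ_b(\QQ)$ is not injective;

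\item
the points which lift to a rational point on a $\QQ$-irreducible component of
$\Delta$ of degree at least $2$ over $B$.
\end{enumerate}
The first set has $O(H^{d-1+\epsilon})$ elements by \S\ref{subsec:proof}. The
second is thin by N\'eron's specialization theorem \cite[\S11.1]{Se}, and the
third is thin by definition. By Cohen's theorem \cite[\S13.1]{Se}, a thin set
has $O(H^{d-1/2}\log H)$ integer points in $[-H,H]^d$.

Let $b$ be a remaining point with $\rank \cJ_b(\QQ) = \rank \Gamma_0$. By (2),
$\cJ_b(\QQ) \subseteq \Gamma_b$. By (1), every point of $\cC_b(\QQ)$ then lies
on $\Delta$. By (3), it lies on a component of degree one, that is, on a
section. \qed

\subsection{Proof of Corollary~\ref{cor:C}}
Let $V$ be the variety of tuples $(F; P_1, \ldots, P_n)$, where $F$ is monic
and separable of degree $2g+1$, and the $P_i$ are points of $y^2 = F(x)$ with
$y(P_i) \not= 0$ and distinct $x(P_i)$. Let $f : V \to \Aff^{2g+1}$ be given by
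the coefficients of $F$. For $0 \not= a \in \ZZ^n$, let $V_a \subseteq V$ be
defined by $\sum a_i (P_i - \infty) \sim 0$. On a finite \'etale cover of $V$,
the classes of $P_i - \infty$ define a morphism to $\fA^{[n]}$, and $V_a$
becomes the inverse image of a kernel as in \S\ref{subsec:universal}. By
Theorem~\ref{thm:D}, it is enough to show that $\dim f(V_a) \leq g+n+1$. As
$V_a$ is defined over $\QQ$, this means that, at every complex point of $V_a$,
the roots of $F$ generate a field of transcendence degree at most $g+n+1$. This
is a classical count of branch points.

Let $j$ be the hyperelliptic involution, and put $N = \sum |a_i|$. The divisor
$\sum a_i (P_i - j(P_i))$ is equivalent to $2\sum a_i (P_i - \infty)$, so it is
the divisor of a function $v$ of degree $N$. After scaling, $v \circ j = 1/v$.
Then $w = (v + v^{-1})/2$ is a rational function of $x$ of degree $N$, with at
most $n$ distinct poles. It takes the values $\pm 1$ at $\infty$ and at the
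roots of $F$. Moreover, $(v - v^{-1})/2 = y\,q(x)$ for some $q \in \CC(x)$, so
that
\[
w^2 - 1 = F q^2 .
\]
Hence at most $2g+2$ points of $w^{-1}(\{1,-1\})$ have odd multiplicity, and
this set has at most $N+g+1$ points. The ramification of $w$ over
$\{1, -1, \infty\}$ is therefore at least $(N-g-1) + (N-n)$. The total
ramification is $2N-2$, so $w$ has at most $g+n-1$ other branch points.

Let $k_1$ be the algebraic closure in $\CC$ of the field generated by these
branch points. Then $w = w_1 \circ \mu$ with $w_1 \in k_1(x)$ and
$\mu \in \mathrm{PGL}_2(\CC)$. The map $\mu$ sends $\infty$ and the roots of
$F$ into $w_1^{-1}(\{1,-1\}) \subseteq \PP^1(k_1)$. Changing $w_1$ and $\mu$ by
an element of $\mathrm{PGL}_2(k_1)$, we may assume that
$\mu(x) = \alpha x + \beta$. The roots of $F$ then lie in $k_1(\alpha,\beta)$,
which has transcendence degree at most $g+n+1$. \qed

\begin{Remark}
The group need not come from sections. Suppose that no $s$ distinct points of
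$X(\Kbar)$ generate a group of rank at most $r$, where $r < s$. Then the same
holds for $\cX_b(\CC)$, apart from a set of points $b$ satisfying the bound of
Theorem~\ref{thm:A}. To see this, apply Theorem~\ref{thm:D} to the variety of
$s$-tuples of distinct points in the fibers of $\cX$, mapped to $\fA^{[s]}$. By
hypothesis, the inverse image of the kernel of an integer matrix of rank $s-r$
does not dominate $B$.
\end{Remark}

\begin{Remark}
If $B$ is open in $\PP^d$, then Theorem~\ref{thm:A}, applied to the cone over
$B$, shows that $O(H^{d+\epsilon})$ of the roughly $H^{d+1}$ rational points of
height at most $H$ are exceptional.
\end{Remark}

\begin{Remark}
Two natural strengthenings are not proved here. The first is bounded height for
the exceptional points when $B$ is a curve over $\Qbar$ and $\cA$ has no
constant part, which would be the abelian analogue of \cite{AMZ}. The second is
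a version in which $\Gamma_b$ is thickened by points of small height, as in
\cite{Po} and \cite{Mo}. Our argument applies only to exact relations, and it
gives no explicit value for the constant $C$.
\end{Remark}

\end{document}
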